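\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The L-space conjecture for surgeries on simple knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a rational homology sphere obtained by Dehn surgery on a simple knot in a lens space is an L-space if and only if its fundamental group is not left-orderable, and if and only if it has no co-oriented taut foliation. There is no restriction on the knot or on the slope. These manifolds include the Seifert fibred rational homology spheres over $S^2$ with three exceptional fibres, as well as hyperbolic manifolds of arbitrarily large volume. The proof builds a foliation of the knot exterior from a pair of generators of knot Floer homology, and converts foliations of this type into actions on the line. We also show that a union of two simple knot exteriors along an incompressible torus has left-orderable fundamental group unless it is an L-space.
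\end{abstract}

\maketitle

\section{Introduction}

Throughout, $3$-manifolds are connected and orientable, and foliations are co-oriented.

A rational homology sphere $Y$ is an \emph{L-space} if $\widehat{HF}(Y)$ is free abelian of rank $|H_1(Y;\bZ)|$. A group is \emph{left-orderable} if it is non-trivial and has a total order invariant under left multiplication. Boyer, Gordon and Watson proposed that the two notions are complementary.

\begin{conjecture}[\cite{BGW}]\label{conj}
For an irreducible rational homology sphere $Y$, the group $\pi_1(Y)$ is left-orderable exactly when $Y$ is not an L-space.
\end{conjecture}

They proved this for geometric manifolds which are not hyperbolic, and for double branched covers of non-split alternating links. It has since been proved for graph manifolds \cite{BC1,HRRW}. For hyperbolic manifolds, a main difficulty is to construct an order when one is told only that the Floer homology is not minimal.

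The difficulty is plainest for a manifold $M$ with torus boundary which is \emph{Floer simple}, meaning that it has more than one L-space filling. Rasmussen and Rasmussen showed that the slopes of the remaining fillings form an interval, whose endpoints are governed by the Turaev torsion of $M$. To verify Conjecture \ref{conj} for the fillings of $M$, as asked in \cite[Question 1]{RR}, one has to construct orders all the way up to those endpoints. We do this for the basic family of Floer simple manifolds.

\begin{definition}
A knot in a lens space is \emph{simple} if it is the union of two arcs, one properly embedded in each of the two meridian discs of a standard genus one Heegaard diagram.
\end{definition}

\begin{theorem}\label{thm:main}
Let $Y$ be a rational homology sphere obtained by Dehn surgery on a simple knot in a lens space. The following are equivalent.
\begin{enumerate}
\item[(a)] $Y$ is not an L-space.
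\item[(b)] $\pi_1(Y)$ is left-orderable.
\item[(c)] $Y$ admits a taut foliation.
\end{enumerate}
\end{theorem}

Each first homology class of each lens space contains a simple knot. Every Seifert fibred space over the disc with two exceptional fibres is a simple knot exterior (Remark \ref{rem:seifert}). Theorem \ref{thm:main} therefore contains the case of \cite{BGW} in which the base orbifold is a sphere with three cone points, and extends it to a large family of hyperbolic manifolds. The exteriors of Berge's knots in $S^3$ form a special subfamily \cite{Ber}, and their volumes are already unbounded \cite{Bak}. Simple knots need not be primitive in homology, nor fibred \cite{GL}, and we assume neither.

The twisted $I$-bundle over the Klein bottle is also a simple knot exterior. So the next statement generalizes the result of \cite{BGW} that a torus semi-bundle with non-left-orderable group is an L-space.

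\begin{corollary}\label{cor:toroidal}
Let $M_1$ and $M_2$ be exteriors of simple knots, each with incompressible boundary, and let $Y$ be obtained by identifying their boundaries by any homeomorphism. If $Y$ is not an L-space, then $\pi_1(Y)$ is left-orderable.
\end{corollary}

In Theorem \ref{thm:main}, the implication (b) $\Rightarrow$ (c) is a case of Li's theorem on manifolds of Heegaard genus two \cite{Li}, and (c) $\Rightarrow$ (a) holds in general \cite{OS,Bow,KR}. What is new is that (a) implies (b) and (c).

The closest earlier work concerns $(1,1)$-knots, of which simple knots are examples. Lyu found taut foliations on all non-trivial surgeries on those which are not L-space knots \cite{Lyu}. For $(1,1)$ L-space knots in $S^3$, the equivalence of (a) and (c) follows from work of Nie \cite{Nie1,Nie2}. Lyu and Nie state that equivalence for all $(1,1)$ L-space knots as \cite[Conjecture 4.5]{LN}, and record that it is open in lens spaces. Theorem \ref{thm:main} settles it for simple knots. Our argument does not reach the other $(1,1)$ L-space knots or general Floer simple manifolds, and Conjecture \ref{conj} itself is not resolved here.

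\subsection*{Outline}
In \S\ref{sec:cells} we decompose the exterior of a simple knot into cells. Foliations adapted to the cells are encoded by collections of interval homeomorphisms, which we call gluings. The main step is in \S\ref{sec:floer}, where pairs of Floer generators are used to produce gluings reaching both ends of the non-L-space interval. In \S\ref{sec:fill} we interpolate between these, using Massoni's theorem on contact pairs \cite{Mas}. In \S\ref{sec:actions} we show that every gluing yields an action on $\bR$. Theorem \ref{thm:main} and Corollary \ref{cor:toroidal} are deduced in \S\ref{sec:proofs}.

\section{Exteriors of simple knots}\label{sec:cells}

\subsection{A flat model}
Let $\Lambda\subset\bR^2$ be a lattice of covolume one which contains non-zero vertical and horizontal vectors, and put $T=\bR^2/\Lambda$. Attach solid tori $V_-$ and $V_+$ to the two ends of a thickened copy of $T$, so that vertical circles bound discs in $V_-$ and horizontal circles bound discs in $V_+$. The result is a lens space $L$. Put $p=|H_1(L)|$.

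Let $z,w\in T$ be distinct points lying on a common vertical circle and on a common horizontal circle. The knot $K$ consists of the product arcs over $z$ and $w$, together with a chord in each of the two meridian discs bounded by these circles. All simple knots arise in this way except the unknot. Surgeries on the unknot are connected sums of lens spaces, for which Theorem \ref{thm:main} is clear, so we disregard it. In particular $p\ge2$.

Let $M$ be the exterior of $K$. Orient the meridian $\mu$ anticlockwise about $z$. Fix a longitude $\kappa$ which runs from $V_-$ to $V_+$ along $z$ and returns along $w$. Let $\phi\in H^1(M;\bR)$ be the class with $\phi(\mu)=1$. We parametrize the slopes other than $\mu$ by
\[
\sigma(j\kappa+n\mu)=\frac{\phi(j\kappa+n\mu)}{j}=\phi(\kappa)+\frac nj .
\]
The rational longitude has $\sigma=0$.

\begin{remark}\label{rem:seifert}
A Seifert fibred space over $D^2(a,b)$ has lens space fillings with $p$ arbitrarily large in which the dual knot is a regular fibre. This fibre lies on the Heegaard torus, in the class of a primitive vector $(u,v)\in\Lambda$ with $|uv|=ab/p$. If $p>ab$, the rectangle with diagonal $(u,v)$ contains no further lattice points. Two adjacent sides of it then project to a simple closed curve in $T$, which exhibits the knot as simple.
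\end{remark}

\subsection{Triangles and hexagons}
Regard each vector of $\Lambda'=(w-z)+\Lambda$ as a straight arc in $T$, oriented from $z$ to $w$. The $\Lambda$-invariant triangulations of the plane with vertex set $\Lambda'$ correspond to the triangles of the Farey tessellation. Take a shortest sequence of flips from a triangulation with vertical edges to one with horizontal edges. It has length $N\ge1$, since $p\ge2$. Fix a generic point very close to the origin, and let $\Theta_t$ be the triangle containing it in the $t$-th triangulation, for $0\le t\le N$. Each closed triangle $\Theta_t$ contains the origin. This is an inhomogeneous continued fraction, similar to Delone's divided cell algorithm.

\emph{Step $t$} is a flip inside a parallelogram. We always name its vertices so that
\[
s+s'=g+g',\qquad \Theta_{t-1}=\{s,s',g'\},\qquad \Theta_t=\{s',g,g'\}.
\]
Let $a_t\ge0$ be the barycentric coordinate of the origin at the vertex $s$ of $\Theta_{t-1}$. During step $t$ the barycentric coordinates of the origin at $s,s'$ go down by $a_t$, and those at $g,g'$ go up by $a_t$. We call $s,s'$ \emph{shrinking} and $g,g'$ \emph{growing}.

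By an \emph{edge} we mean a vertex of the triangles, viewed as an arc in $T$, for as long as it persists. No flip undoes the one before, so $s'$ is still shrinking in step $t+1$. Thus an edge first grows and then shrinks. In step $1$ the edges $s,s'$ are vertical and point in opposite directions; we call them \emph{initial}. In step $N$ the edges $g,g'$ are horizontal and point in opposite directions; we call them \emph{final}.

The three edges of $\Theta_t$ cut $T$ into a convex hexagon, possibly with straight angles. It is a translate of
\[
Z_t=\Big\{\sum_{b\in\Theta_t}u_b\,b \;:\; |u_b|\le\tfrac12\Big\}.
\]
The edge $g$ is a long diagonal of $Z_{t-1}$. It divides $Z_{t-1}$ into two quadrilaterals, $P_t$ on its left and $Q_t$ on its right. Joining these along $s$ instead gives $Z_t$. The quadrilateral $P_t$ lies to the left of both growing edges and to the right of both shrinking edges.

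Each of $P_t,Q_t$ has one corner $(b,c)$ for every $b\in\{g,g'\}$ and $c\in\{s,s'\}$. Of the two corners labelled $(b,c)$, one is at $z$ and the other is at $w$.

\subsection{Cells and gluings}
Write $L=V_-\cup (T\times[1,N])\cup V_+$, and place $P_t$ and $Q_t$ in $T\times\{t\}$. For each edge, crush to a single arc the product rectangle over the steps in which it occurs. The knot cuts the two meridian discs into four half-discs, one for each initial or final edge. The quadrilaterals and half-discs, truncated along $\partial M$, are the \emph{faces}. They cut $M$ into balls $C_0,\dots,C_N$, the \emph{cells}. Here $C_0\subset V_-$, $C_N\subset V_+$, and the other $C_t$ are thickened copies of $Z_t$.

Co-orient $P_t$ from $C_{t-1}$ to $C_t$, and $Q_t$ from $C_t$ to $C_{t-1}$. Co-orient each half-disc from the right of its edge to the left. The dual graph $\Gamma$ is then directed and strongly connected.

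In each cell, the incoming faces form a disc and so do the outgoing faces. Indeed, for $0<t<N$ exactly one edge grows in step $t$ and shrinks in step $t+1$. Its left side joins the incoming faces $P_t,Q_{t+1}$ of $C_t$, and its right side joins the outgoing faces $Q_t,P_{t+1}$. For $C_0$ and $C_N$, each of the two discs is a quadrilateral with two half-discs attached. The structure is analogous to a taut ideal triangulation \cite{Lac}.

Suppose that an edge $b$ grows in steps $q,\dots,r$ and shrinks in steps $r+1,\dots,q'$. The faces around $b$ form two directed paths in $\Gamma$ with the same endpoints,
\[
Q_r\cdots Q_q\,P_q\cdots P_r\qquad\text{and}\qquad P_{r+1}\cdots P_{q'}\,Q_{q'}\cdots Q_{r+1}.
\]
We call them the \emph{early} and \emph{late} sides of $b$. For an initial edge the early side is its half-disc, and for a final edge the late side is its half-disc. Give each face a copy of $[0,1]$, and let $I_b^-$ and $I_b^+$ be the intervals obtained by concatenating these along the early and late sides.

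\begin{definition}
A \emph{gluing} $\chi$ is a choice of increasing homeomorphism $\chi_b\colon I_b^-\to I_b^+$ for every edge $b$. It is \emph{smooth} if every $\chi_b$ is a diffeomorphism which is a translation near each endpoint.
\end{definition}

The dual decomposition of $\partial M$ is a tiling by bigons. Each edge $b$ contributes a \emph{$z$-bigon} and a \emph{$w$-bigon}, both with sides $I_b^\pm$. The $1$-cells of the tiling correspond to the arcs in which faces meet $\partial M$. We call them \emph{corners}; a half-disc has one. The corners of the initial half-discs form a meridian $\mu_-$, and those of the final half-discs form a meridian $\mu_+$. These curves divide $\partial M$ into an annulus $A_z$ of $z$-bigons and an annulus $A_w$ of $w$-bigons.

Given $\chi$, foliate both bigons of $b$ by arcs from $u$ to $\chi_b(u)$. This foliates $\partial M$. Every leaf crosses $A_z$ from $\mu_-$ to $\mu_+$, meeting later and later steps, and returns across $A_w$ in the reverse manner.

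In the universal cover of $\partial M$, identify a lift $\tilde\mu_-$ of $\mu_-$ with $\bR$, so that $\mu$ acts by $u\mapsto u+1$. The leaf through $u$ meets $\kappa\cdot\tilde\mu_-$ at a point $\kappa\cdot\Psi_\chi(u)$. The homeomorphism $\Psi_\chi$ commutes with $\mu$, so it has a translation number $\tau(\Psi_\chi)$. The \emph{slope} of $\chi$ is
\[
\sigma(\chi)=\phi(\kappa)+\tau(\Psi_\chi).
\]

\section{Gluings from pairs of generators}\label{sec:floer}

Fix a generic vertical circle and a generic horizontal circle in $T$. With the base points $z,w$ they form a Heegaard diagram for $K$. Their $p$ intersection points are the \emph{generators}; none lies on an edge. For a generator $x$, let $\gamma_x$ be the product arc over $x$, continued radially to the centres of the meridian discs bounded by these two circles. Then $\gamma_x-\gamma_y$ is a cycle in $M$ for any generators $x,y$.

\begin{proposition}\label{prop:marks}
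Let $x,y$ be generators and let $j\ge1$ be an integer with $x-y=j(w-z)$ in $T$. There is a smooth gluing $\chi$ with
\[
\big|\,j\,\sigma(\chi)+\phi(\gamma_x-\gamma_y)\,\big|\le1 .
\]
\end{proposition}

Give $P_t$ weight $a_t$ and $Q_t$ weight $0$. Give each half-disc the barycentric coordinate of the origin at its edge, in $\Theta_0$ or $\Theta_N$. The two sides of every edge then have equal total weight, and $\mu_-$ has weight $1$. So these weights represent $\phi$, and
\begin{equation}\label{eq:phi}
\phi(\gamma_x-\gamma_y)=\sum_{t=1}^N a_t\eta_t,\qquad\text{where }\ \eta_t=\mathbf 1_{P_t}(x)-\mathbf 1_{P_t}(y)\in\{-1,0,1\}.
\end{equation}

\subsection{A positivity lemma}
For $0\le t\le N$, lift $x$ and $y$ to the interior of the hexagon $Z_t$, and let $d$ be the first lift minus the second. Since $d\in j(w-z)+\Lambda$, there are unique integers $n_b$ with
\[
d=\sum_{b\in\Theta_t}n_b\,b,\qquad \sum_{b\in\Theta_t} n_b=j .
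\]
They are non-negative. To see this, write $d=\sum u_bb$ with $|u_b|<1$. The triple $(n_b-u_b)$ is a multiple of the barycentric coordinates of the origin. A negative multiple would give $n_b\le0$ for all $b$, contrary to $j\ge1$. Hence $n_b\ge u_b>-1$.

For $b\in\Theta_t$, list the vertices of $\Theta_t$ anticlockwise as $b^-,b,b^+$, and put
\[
X_b=\det(b^-+b^+-b,\ d),\qquad m_b=\tfrac12\sgn X_b,
\]
with $\sgn 0=0$. Define numbers $\nu_b,\delta_b$ \emph{at time $t$} by
\begin{equation}\label{eq:nu}
\nu_b+\delta_b=n_b-m_{b^+},\qquad \nu_b-\delta_b=n_b+m_{b^-}.
\end{equation}
Then $|\delta_b|\le\frac12$, $\sum\nu_b=j$, and $\delta_b-\delta_{b^-}-\delta_{b^+}=m_b$.

When discussing step $t$, we write $d,n_b,X_b,m_b$ for the values at time $t-1$, and $d',n'_b,X'_b,m'_b$ for those at time $t$. We extend the definitions to the edge being created and the edge being removed:
\begin{equation}\label{eq:birth}
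\begin{aligned}
(\nu_g,\delta_g)&=(0,\ \eta_t-m_{g'})&&\text{at time }t-1,\\
(\nu_s,\delta_s)&=(0,\ -\eta_t-m'_{s'})&&\text{at time }t.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:positive}
The following hold for every step $t$.
\begin{enumerate}
\item At times $t-1$ and $t$, all four edges have $|\delta_b|\le\frac12$, and
\[
\delta_g+\delta_{g'}-\delta_s-\delta_{s'}=\eta_t .
\]
\item The corners of $P_t$ can be given lengths $\ell(b,c)\ge0$ with the following property. Let $\ell_z,\ell_w$ be the lengths at the $z$-end and the $w$-end of a side of $P_t$. From time $t-1$ to time $t$, the number $\delta$ of that edge changes by $\ell_w-\ell_z$. Its number $\nu$ changes by $\ell_z+\ell_w$ if it is growing, and by $-(\ell_z+\ell_w)$ if it is shrinking.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\eta=\eta_t$, $a=a_t$ and $n=n_s$. We have $X_{g'}=\det(g,d)$ and $X'_{s'}=\det(s,d')$. Since $P_t$ is to the left of $g$ in $Z_{t-1}$ and to the right of $s$ in $Z_t$,
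\begin{equation}\label{eq:sides}
\eta\ne0\quad\Longrightarrow\quad \sgn X_{g'}=\eta=-\sgn X'_{s'} .
\end{equation}
Part (1) follows from this, \eqref{eq:birth}, and the identities after \eqref{eq:nu}.

A reflection of the plane exchanges $P_t$ with $Q_t$, negates $\eta$, $m$ and $\delta$, and preserves $\nu$. It therefore preserves the assertion of (2). So we may assume that $g',s,g,s'$ are in anticlockwise order. The boundary of $P_t$, read anticlockwise, is then $g',-s',g,-s$. Its corners $(g',s),(g,s')$ are at $z$, and its corners $(g',s'),(g,s)$ are at $w$.

Put $v=s'-g'=g-s$. In passing from $Z_{t-1}$ to $Z_t$, we translate $P_t$ by $-v$ relative to $Q_t$. Hence $d'=d-\eta v$, so
\[
n'_g=n,\qquad n'_{g'}=n_{g'}+n+\eta,\qquad n'_{s'}=n_{s'}-n-\eta .
\]
Substitution in \eqref{eq:nu} and \eqref{eq:birth} shows that the required changes in $\nu$ and $\delta$ are produced by
\begin{equation}\label{eq:lengths}
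\begin{aligned}
2\ell(g',s)&=n+\eta+m'_{s'}-m_{s'},&\qquad 2\ell(g',s')&=n+\eta+m_s-m'_g,\\
2\ell(g,s')&=n+\eta+m'_{g'}-m_{g'},& 2\ell(g,s)&=n-\eta+m_{g'}-m'_{s'} .
\end{aligned}
\end{equation}
It remains to show that these are non-negative.

We have $\det(v,s')=\det(v,g')=a$ and $\det(v,s)=\det(v,g)=a-1$. Therefore $\det(v,d)=\det(v,d')=ja-n$, and
\begin{align*}
X'_{s'}-X_{s'}=X'_{g'}-X_{g'}&=(j+\eta)a-(n+\eta),\\
X_s-X'_g&=(j-\eta)a-(n+\eta),\\
X_{g'}-X'_{s'}&=(j-\eta)a-(n-\eta).
\end{align*}
Now $(j\pm\eta)a\ge0$. So each right side in \eqref{eq:lengths} has the form
\[
k+\tfrac12(\sgn X^+-\sgn X^-),\qquad\text{with}\quad k=n\pm\eta\ge-1\quad\text{and}\quad X^+-X^-\ge-k .
\]
This is non-negative if $k\ge0$. If $k=-1$, then $n=0$, and we need $X^+>0>X^-$.

For the corner $(g,s)$ we then have $\eta=1$, and \eqref{eq:sides} gives what we need. For the other three corners we have $\eta=-1$, so that $X_{g'}<0<X'_{s'}$. Using $n=0$, we get
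\begin{align*}
X_{s'}&=X_{g'}-2ja<0,& X'_{g'}&=X'_{s'}+2ja>0,\\
X_s&=-X_{g'}+2n_{g'}a>0,& X'_g&=-X'_{s'}-2n'_{s'}a<0 .
\end{align*}
These are the remaining inequalities.
\end{proof}

At time $0$ the vector $d$ is vertical, because $x$ and $y$ lie on one vertical circle. Hence $n_{g'}=0$ and $m_s=m_{s'}=-m_{g'}$, which gives
\begin{equation}\label{eq:start}
\nu_{g'}=\delta_s=\delta_{s'}=0,\qquad \delta_{g'}\equiv\pm\nu_s\pmod 1\qquad\text{at time }0 .
\end{equation}
The congruence holds for both signs. In the same way, $\nu_{s'}=\delta_g=\delta_{g'}=0$ at time $N$.

\subsection{The proof of Proposition \ref{prop:marks}}
Give the corner $(b,c)$ of $Q_t$ the same length as the corner $(b,c)$ of $P_t$. Give the corner of each half-disc the length $\nu_b$ of its edge, at time $0$ or $N$.

At either end of an edge $b$, the corners of $P_t$ and $Q_t$ have total length equal to the amount by which $\nu_b$ grows or shrinks in step $t$. Also, $\nu_b$ starts at $0$ unless $b$ is initial, and ends at $0$ unless $b$ is final. So all lengths are non-negative, and the two sides of each bigon have equal length. The lengths thus form a cocycle $H$ on $\partial M$, with $H(\mu)=j$. We use the same letter for a primitive, the \emph{height}, on the vertices of the universal cover of the tiling. Let $\Phi$ be a primitive for the weights representing $\phi$.

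\smallskip\noindent\emph{The periods of $H$.}
Let $\tilde A_z,\tilde A_w$ be the lifts of $A_z,A_w$ adjacent to $\tilde\mu_-$, and lift the two bigons of an edge $b$ to them. At a pair of corresponding vertices of these bigons, lying in the cell $C_t$, put
\[
k_b=H^z-H^w+\delta_b,\qquad e_b=k_b-j(\Phi^z-\Phi^w).
\]
The superscripts indicate the bigon, and $\delta_b$ is taken at time $t$. By Lemma \ref{lem:positive}(2), neither number depends on the pair of vertices. Changing the lifts changes $k_b$ by a multiple of $j$ and does not change $e_b$.

Choose lifts of the four corners of $P_t$, or of $Q_t$, and use the adjacent bigons. Each corner then occurs in one growing and one shrinking edge. So Lemma \ref{lem:positive}(1) gives
\begin{equation}\label{eq:k}
k_g+k_{g'}-k_s-k_{s'}=\eta_t=e_g+e_{g'}-e_s-e_{s'} .
\end{equation}

An initial edge has $e_b=0$ and $k_b\in\bZ$. The two ends of the third edge of $\Theta_0$ lie on opposite sides of the meridian disc of $V_-$, so they correspond to the two different vertices of $\mu_-$. By \eqref{eq:start}, that edge also has $k_b\in\bZ$. It follows from \eqref{eq:k} that every $k_b$ is an integer.

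A final edge has $k_b\equiv H(\kappa)\pmod j$ and $e_b=H(\kappa)-j\phi(\kappa)$. In particular, $H$ has integer periods. Consider the average of the $e_b$ over $\Theta_t$, weighted by the barycentric coordinates of the origin. By \eqref{eq:k} it increases by $a_t\eta_t$ in step $t$. With \eqref{eq:phi}, this gives
\begin{equation}\label{eq:period}
H(\kappa)=j\phi(\kappa)+\phi(\gamma_x-\gamma_y).
\end{equation}

\smallskip\noindent\emph{Marks.}
Choose $\epsilon$ so that no vertex has height in $\epsilon+\frac12\bZ$. Give each corner in $A_z$ one \emph{$z$-mark} for every height in $\epsilon+\bZ$ between the heights of its endpoints. Give each corner in $A_w$ \emph{$w$-marks} in the same way, using $\epsilon+\frac12+\bZ$. The corners in $\mu_\pm$ receive both kinds. We will place the marks of each face at distinct interior points of its interval.

For an edge $b$ with lifted bigons, define the \emph{$b$-order} on the $z$-marks of its $z$-bigon and the $w$-marks of its $w$-bigon. It compares heights, after $k_b$ has been subtracted from those of the $z$-marks. The adjusted heights of marks of different kinds differ by odd multiples of $\frac12$. At every vertex, $|H^z-k_b-H^w|\le\frac12$. It follows that on either side of $b$, a mark from an earlier face precedes a mark from a later face in the $b$-order.

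Next we order the marks within each face, compatibly with the $b$-order for each of its edges. For a half-disc we use the $b$-order itself. For a quadrilateral, \eqref{eq:k} allows us to choose a constant $c$ at each lifted corner so that
\[
c^z-c^w=\begin{cases}k_b-\eta_t/4&\text{along a growing edge }b,\\ k_b+\eta_t/4&\text{along a shrinking edge }b.\end{cases}
\]
Order all the marks of the four corners by height minus $c$, breaking ties arbitrarily. Since $|\eta_t/4|<\frac12$, this agrees with the $b$-order along each of the four sides.

Place the marks in these orders. Now $I_b^-$ and $I_b^+$ carry marks of the same kinds and heights in the same order. Choose a smooth gluing $\chi$ which matches them.

In $A_z$, the $z$-marks of a given height lie on one leaf, and the same holds for $w$-marks in $A_w$. On $\mu_\pm$ the two kinds alternate in order of height. So a leaf which starts below the $z$-mark of height $h$ is below the $w$-mark of height $h+\frac12$ after crossing $A_z$. It is below the $z$-mark of height $h+1$ after crossing $A_w$. There is a symmetric lower bound. Thus the height along a leaf changes by at most $1$ per circuit on average:
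\[
|H(\kappa)+j\,\tau(\Psi_\chi)|\le1 .
\]
Together with \eqref{eq:period}, this proves the proposition. \qed

\subsection{Reaching the ends of the interval}
Let $\iota\colon H_1(\partial M)\to H_1(M)$ be induced by inclusion. Let $S\subset H_1(M)$ be the support of the Turaev torsion, expanded in positive powers of $\mu$, and put
\[
D=\{u-v: u\notin S,\ v\in S,\ \phi(u)>\phi(v)\}\cap\operatorname{im}\iota .
\]
The knot Floer homology of $K$ has rank $p$, so the following results of Rasmussen and Rasmussen apply \cite[\S1 and Proposition 2.1]{RR}.
\begin{itemize}
\item If $D$ is empty, every filling other than the longitudinal one is an L-space. Otherwise the L-space slopes form a closed interval, with $\mu$ in its interior, whose endpoints are represented by classes in $\iota^{-1}(D)$.
\item Up to a unit, the torsion is $\chi(\widehat{HFK}(K))/(1-[\mu])$.
\end{itemize}

\begin{proposition}\label{prop:ends}
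Suppose that $D\neq\emptyset$, and let $\sigma_-<\sigma<\sigma_+$ be the interval of non-L-space slopes. There are smooth gluings $\chi^0,\chi^1$ with $\sigma(\chi^0)\le\sigma_-$ and $\sigma(\chi^1)\ge\sigma_+$.
\end{proposition}

\begin{proof}
The generators all have the same sign, and their gradings represent the $p$ cosets of $\langle\mu\rangle$ in $H_1(M)$. So $S$ consists of these gradings plus non-negative multiples of $\mu$. The differences of gradings are the classes $\gamma_x-\gamma_y$. Hence an endpoint is represented by a class $\theta=-j\kappa+n\mu$, with $j\ne0$, such that
\[
\iota(\theta)=\gamma_x-\gamma_y-r\mu,\qquad r\ge1,\qquad \phi(\theta)>0
\]
for some generators $x,y$. Put $F=\phi(\gamma_x-\gamma_y)$, so that $\sigma(\theta)=(r-F)/j$.

The horizontal and vertical subgroups of $T$ meet in a group of order $p$. The map $u\mapsto[\gamma_{y+u}-\gamma_y]$ identifies this group with $H_1(L)$, and takes $z-w$ to $[\kappa]$. Therefore $x-y=j(w-z)$.

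The rational longitude is not an L-space slope, so $\sigma_-<0<\sigma_+$. At the endpoint $\sigma_-$ we thus have $j>0$. Proposition \ref{prop:marks} gives a gluing of slope at most $(1-F)/j\le\sigma_-$. At the endpoint $\sigma_+$ we have $j<0$. Applied to the pair $y,x$ and the integer $|j|$, the proposition gives a gluing of slope at least $(F-1)/|j|\ge\sigma_+$.
\end{proof}

\section{Closing up the boundary leaves}\label{sec:fill}

The next proposition is a form of the convexity of foliation slopes established by Massoni and Zung \cite{MZ}, and it rests on the same use of contact pairs. We give a proof because we need the outcome to be a gluing.

\begin{proposition}\label{prop:fill}
Let $\alpha=j\kappa+n\mu$ be primitive, with $j\ge1$, and let $Y=M(\alpha)$ be a rational homology sphere. Suppose that there are smooth gluings with $\sigma(\chi^0)<\sigma(\alpha)<\sigma(\chi^1)$. Then $Y$ has a taut foliation, and there is a gluing $\chi$ with $\Psi_\chi^{\,j}(u)=u+n$ for all $u$.
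\end{proposition}

We use two results about closed oriented $3$-manifolds.
\begin{itemize}
\item Except on $S^1\times S^2$, a smooth positive (negative) confoliation is a $C^0$-limit of positive (negative) contact structures \cite[Theorem 2.4.1]{ET}.
\item Let $\xi_+$ and $\xi_-$ be a positive and a negative contact structure, and suppose that every point lies on a loop positively transverse to both. Then the unstable plane field of the pair is a $C^0$-limit of tangent plane fields of taut $C^0$-foliations. This plane field depends only on the pair, and it is positively transverse to every vector which is positively transverse to both $\xi_\pm$. See \cite[Main Theorem and Theorems A--C]{Mas}.
\end{itemize}

\begin{proof}
\emph{Two foliations of $M$.}
Take the product of each face with its interval. For each edge $b$, identify $b\times I_b^-$ with $b\times I_b^+$ using $\chi^0_b$. For each cell, the tops of the incoming products now form a disc, as do the bottoms of the outgoing ones. Identify these discs, extending the identifications already made on their boundaries. The result is $M$, with the faces thickened and the cells flattened.

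The levels of the products give a smooth foliation $\cF_0$. The intervals give a transverse vector field $U$, tangent to $\partial M$. Shear $\cF_0$ along $U$ in thin neighbourhoods of the rectangles $b\times I_b^-$, so as to replace $\chi^0$ by $\chi^1$. This gives a second foliation $\cF_1$ transverse to $U$. On $\partial M$, the return map of $\cF_i$ is $\Psi_i=\Psi_{\chi^i}$.

The shears are supported away from the tops and bottoms of the rectangles. So we can realize $\Gamma$ by arcs positively transverse to both foliations. By following $U$ forwards and backwards, we can join any point to $\Gamma$, and $\Gamma$ to that point, by such arcs. As $\Gamma$ is strongly connected, every point of $M$ lies on a loop positively transverse to both.

We may make the identification at $C_0$ so that the products over the initial half-discs meet $\partial M$ in an annulus $B=[0,1]\times\mu_-$. After shrinking $B$, both foliations are products on it, and $U$ is tangent to its circles.

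\smallskip\noindent\emph{Two confoliations of $Y$.}
We have $\tau(\Psi_0)<n/j<\tau(\Psi_1)$. For large $m$, the diffeomorphisms $k_i=\frac1m\sum_{l=0}^{m-1}\Psi_i^l$ satisfy
\[
k_0\circ\Psi_0-k_0<n/j<k_1\circ\Psi_1-k_1 .
\]
We define a function $h_i$ on the universal cover of $\partial M$, with periods $1$ along $\mu$ and $-n/j$ along $\kappa$. Give it the value $k_i(u)$ on the leaf of $\cF_i$ leaving our lift of $B$ at $u$, until that leaf reaches the next lift of $B$. Across that lift, interpolate monotonically from $k_i(u)$ to $k_i(\Psi_i(u))-n/j$. Then $dh_i(U)>0$, and $dh_i$ has period zero along $\alpha$. Along the leaves of the respective foliations, $h_0$ is non-increasing and $h_1$ is non-decreasing.

Let $\omega_i$ define $\cF_i|_{\partial M}$, with $\omega_i(U)>0$. Then one of the forms $\omega_0\wedge dh_0$ and $\omega_1\wedge dh_1$ is everywhere non-negative, and the other is everywhere non-positive.

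Divide the filling solid torus into two consecutive collars and a smaller solid torus. On each collar, let $\beta$ be a monotone cut-off function of the collar coordinate, going from $0$ to $1$. Extend $T\cF_i$ to a plane field $\xi_i$ as follows.
\begin{itemize}
\item On the first collar, $\xi_i=\ker\big((1-\beta)\omega_i+\beta\,dh_i\big)$.
\item On the second collar, $\xi_i=\ker d\big((1-\beta)h_i+\beta h_1\big)$.
\item On the solid torus, both are tangent to a foliation by meridian discs.
\end{itemize}
These plane fields are integrable outside the first collar. On that collar the defining form $\zeta_i$ satisfies $\zeta_i\wedge d\zeta_i=-d\beta\wedge\omega_i\wedge dh_i$. Hence $\xi_0$ and $\xi_1$ are confoliations of opposite signs.

Extend $U$ over the collars as a product. It is transverse to both $\xi_i$, and remains so if a small normal component of either sign is added. So every point of the collars can be joined to $M$, in both directions, by a common positive transversal. Thus every point of $Y$ lies on a loop positively transverse to both $\xi_i$.

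By compactness, this property survives $C^0$-small perturbations, as does transversality to $\Gamma$. The two quoted results now give a taut foliation $\cF$ of $Y$ which is positively transverse to $\Gamma$.

\smallskip\noindent\emph{The new gluing.}
Lift $\cF$ to the universal cover $\tilde Y$. By Novikov's theorem, each leaf separates and meets each transversal at most once. The two sides of an edge $b$ lift to positive transversals with the same endpoints, so they cross the same leaves. Define $\chi_b$ by matching points on a common leaf.

Send each corner to the arc of $\Gamma$ dual to its face. This lifts to a map from the $1$-skeleton of the universal cover of $\partial M$ to $\tilde Y$, and hence to the leaf space. The map to the leaf space is invariant under $\alpha$, since $\alpha$ is trivial in $\pi_1(Y)$. It is constant along the leaves determined by $\chi$, and injective on each lift of $\mu_-$. The points $\kappa^j\cdot\Psi_\chi^{\,j}(u)$ and $\alpha\cdot u=\kappa^j\cdot(u+n)$ both have the same image as $u$, and lie on the same lift of $\mu_-$. They are therefore equal.
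\end{proof}

\section{Actions on the line}\label{sec:actions}

The foliation just constructed need not have leaf space $\bR$. As in work of Zung on other foliations \cite{Zun}, we extend its partially defined holonomy to a global action. Our method uses the positivity of the relator of a simple knot group.

\begin{proposition}\label{prop:action}
For every gluing $\chi$ there is a homomorphism $\rho\colon\pi_1(M)\to\Homeo_+(\bR)$ with $\rho(\mu)(u)=u+1$ and $\rho(\kappa)=\Psi_\chi^{-1}$.
\end{proposition}

\subsection{Positive equations}
Let $I,J$ be open intervals and let $c_1,\dots,c_k\colon J\to I$ be increasing homeomorphisms, where $k\ge1$. A \emph{cycle} for a partial map $f$ from $I$ to $J$ is a sequence $(u_i)_{i\in\bZ/k}$ in its domain with $u_{i+1}=c_if(u_i)$. The following lemma is an ordered counterpart of Levin's theorem on positive equations over groups \cite{Lev}.

\begin{lemma}\label{lem:equation}
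\begin{enumerate}
\item There is an increasing homeomorphism $f\colon I\to J$ with $c_kf\cdots c_1f=\mathrm{id}$.
\item Let $f\colon[m_-,m_+]\to J$ be continuous and strictly increasing, where $m_-\le m_+$ lie in $I$. Suppose that a cycle $(u_i)$ contains $m_+$. Then $f$ extends to a homeomorphism $[m_-,\sup I)\to[f(m_-),\sup J)$ for which every $u\ge u_1$ is the first term of a cycle. The symmetric statement holds at $m_-$.
\end{enumerate}
\end{lemma}

\begin{proof}
We induct on $k$. First we show how (2) follows from instances of (1).

Suppose that $l$ terms of the cycle equal $m_+$. To the right of each of the other terms, $f$ is already defined. So, just to the right of the cycle, the equation takes the form $d_lf\cdots d_1f=\mathrm{id}$. Here the $d_i$ are known one-sided germs taking $f(m_+)$ to $m_+$. Extend them to homeomorphisms $(f(m_+),\sup J)\to(m_+,\sup I)$. If (1) holds for $l$ terms, a solution extends $f$ so that every point slightly larger than $u_1$ starts a cycle. Stop at one of these cycles, and keep $f$ only up to its largest term.

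Continue this process transfinitely. At a limit stage, all the terms of the cycles have been increasing. Suppose that some $u_i$ tends to $\sup I$, or equivalently that $f(u_{i-1})$ tends to $\sup J$. Since $f$ is increasing, $f(u_i)$ then tends to $\sup J$ as well, and so $u_{i+1}$ tends to $\sup I$. Thus all the terms do, and we are finished. Otherwise $f$ extends continuously to a compact interval, with a cycle through its right endpoint, and the process continues. Hence (2) holds whenever (1) is known for all the values of $l$ that occur.

Now suppose that there is no point at which all the $c_i$ agree. Then $l<k$ always, so (2) holds by induction. Identify $I$ and $J$ with $\bR$. By the intermediate value theorem, some translation $f$ has a cycle. Restrict $f$ to the convex hull of that cycle, and apply (2) in both directions. This proves (1) in this case.

In general, let $E\subset J$ be the closed set on which all the $c_i$ agree. Put $f=c_1^{-1}$ on $c_1(E)$. Each component of $J\setminus E$ is mapped onto the same interval by all the $c_i$, and the previous case gives a solution there. Together these maps form an increasing bijection $I\to J$ which solves the equation. This proves (1) for $k$ terms, and (2) follows.
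\end{proof}

\subsection{The proof of Proposition \ref{prop:action}}
Let $M'$ be the part of $M$ outside the interior of $V_+$. Its fundamental group is free on $\mu$ and a loop $f$ running once around $V_-$. We obtain $\pi_1(M)$ by killing a horizontal circle which misses $z$ and $w$. Regard the strip $\tilde A_z\cup\tilde A_w$ as lying in the boundary of the universal cover of $M'$. Following leaves to $\tilde\mu_-$ gives a coordinate $\tilde A_z\cup\tilde A_w\to\bR$.

Choose lifts to this strip of the two bigons of an edge $b$. They determine two objects.
\begin{itemize}
\item A word $W_b$ in $\mu$ and $f$. The lift of $b$ which starts in the chosen $z$-bigon ends in the image under $W_b^{-1}$ of the chosen $w$-bigon.
\item An increasing homeomorphism $\psi_b$ between compact intervals of $\bR$. It takes the coordinate of a point of $I_b^\pm$ in the $z$-bigon to its coordinate in the $w$-bigon.
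\end{itemize}
A change of lifts multiplies $W_b$ and $\psi_b$ on the left and right by the same powers of $\mu$. For an initial edge, with adjacent lifts, $W_b=1$ and $\psi_b$ is the identity.

A non-vertical edge is a straight arc, so it crosses the meridian disc of $V_-$ always in the same direction. Hence $f$ occurs in the reduced word $W_b$, and all its exponents have one sign. That sign records whether $b$ points left or right.

Choosing lifts of the corners of $P_t$, or of $Q_t$, gives a relation
\begin{equation}\label{eq:word}
W_g=W_c\,W_{g'}^{-1}\,W_{c'},\qquad \{c,c'\}=\{s,s'\}.
\end{equation}
The maps $\psi_b$ satisfy the same relation over the interval of that face.

We now let $\mu$ act by $u\mapsto u+1$, and construct $f$ as an increasing homeomorphism on a growing compact interval. When a reduced word is evaluated at a point, each letter $f^{\pm1}$ \emph{uses} a point of the graph of $f$. We arrange that the following hold just before step $t$.
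\begin{enumerate}
\item[(i)] For each edge $b$ of $\Theta_{t-1}$, the word $W_b$ is defined and equals $\psi_b$ over the part of $I_b^-$ that comes from an initial half-disc or from steps before $t$.
\item[(ii)] For the edge $g'$, evaluation at the upper end of this part uses the top point of the graph. Evaluation at the lower end uses the bottom point.
\end{enumerate}
For a shrinking edge, the part in (i) is all of $I_b^-$. When $t=1$, the part for $g'$ is a single point, and $W_{g'}$ contains exactly one letter $f^{\pm1}$. So we can begin by defining $f$ at one point.

Suppose that (i) and (ii) hold before step $t$. Extend $\psi_{g'}$ to a homeomorphism of $\bR$. After inversion if necessary, $W_{g'}=\psi_{g'}$ is a positive equation in $f$. By (ii), it has a cycle through the right endpoint of the domain. By Lemma \ref{lem:equation}(2), we can extend $f$ to the right so that the equation holds over the interval of $P_t$. Keep only as much of the extension as this requires. The new top point of the graph is then strictly above the old one, and $W_{g'}$ uses it at the upper end of $P_t$. In the same way, extend $f$ to the left so that the equation holds over $Q_t$.

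By \eqref{eq:word}, $W_g$ is now defined and equals $\psi_g$ over both $P_t$ and $Q_t$. Consider the right side of \eqref{eq:word} at the upper end of $P_t$. The words $W_s,W_{s'}$ use only points of the old graph, and two letters which cancel use the same point. So a letter of $W_{g'}^{-1}$ which uses the new top point survives free reduction. Thus $W_g$ also uses that point. The same argument applies at the bottom. Both $g$ and $g'$ therefore have the property in (ii), and the induction continues whichever of them goes on growing.

After step $N$, consider the final edges $g,g'$. Choose lifts of their $z$-bigons so that the upper end of that of $g$ is the lower end of that of $g'$. Choose lifts of their $w$-bigons whose translates by $\kappa$ adjoin these across the lift of $\mu_+$. Then $\psi_g$ and $\psi_{g'}$ are the restrictions of $\Psi_\chi$ to intervals $[u_0,u_1]$ and $[u_1,u_0+1]$. Both $W_g$ and $W_{g'}$ represent $\kappa^{-1}$ in $\pi_1(M)$, as one sees by pushing the edges across their half-discs. Moreover $R=W_{g'}^{-1}W_g$ represents a horizontal circle. Hence
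\[
\pi_1(M)=\langle\,\mu,f\mid R\,\rangle .
\]

Since $g$ and $g'$ point in opposite directions, all the exponents of $f$ in $R$ have one sign. We have $R(u_1)=u_1$, and this cycle uses both the top and the bottom point of the graph. Applying Lemma \ref{lem:equation}(2) in both directions extends $f$ to a homeomorphism of $\bR$ for which $R$ is the identity. This defines $\rho$.

Finally, $\rho(\kappa^{-1})$ and $\Psi_\chi$ agree on $[u_0,u_0+1]$ and both commute with $\rho(\mu)$. So they agree everywhere. \qed

\section{The proofs of Theorem \ref{thm:main} and Corollary \ref{cor:toroidal}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that the rational homology sphere $Y=M(\alpha)$ is not an L-space. Then $D\ne\emptyset$, and we may write $\alpha=j\kappa+n\mu$ with $j\ge1$ and $\sigma_-<\sigma(\alpha)<\sigma_+$. Propositions \ref{prop:ends} and \ref{prop:fill} give a taut foliation of $Y$. Thus (c) holds, and $Y$ is irreducible.

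They also give a gluing with $\Psi_\chi^{\,j}(u)=u+n$. The corresponding homomorphism $\rho$ of Proposition \ref{prop:action} kills $\alpha$ but not $\mu$. So $\pi_1(Y)$ has a non-trivial homomorphism to the left-orderable group $\Homeo_+(\bR)$. For an irreducible $3$-manifold this implies that $\pi_1(Y)$ is left-orderable \cite[Theorem 1.1]{BRW}. Hence (a) implies (b).

Suppose that (b) holds. A $(1,1)$-knot has tunnel number at most one, so $Y$ has Heegaard genus at most two. Its group is non-trivial and torsion-free, so $Y$ is not $S^3$, a lens space, or a connected sum of lens spaces. It is therefore irreducible of genus two. Li proved that such a manifold has a taut foliation if its group is left-orderable \cite[Theorem 1.2]{Li}. Hence (b) implies (c).

Finally, an L-space has no taut foliation \cite{OS,Bow,KR}, so (c) implies (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:toroidal}]
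The manifold $Y$ is an L-space if every rational slope on the common torus lies in the interior of the set of L-space slopes of $M_1$ or of $M_2$ \cite{HRW}. So there is a rational slope $\alpha$ lying in neither interior.

We claim that each $\pi_1(M_i)$ acts on $\bR$ so that $\alpha$ has a fixed point and $\pi_1(\partial M_i)$ has no global fixed point. If $\alpha$ is the rational longitude of $M_i$, let the group act by the translations given by $\phi$. Otherwise $\sigma_-\le\sigma(\alpha)\le\sigma_+$. The gluings form a convex set on which the slope is continuous. So, by Proposition \ref{prop:ends}, some gluing has slope $\sigma(\alpha)$. In the action given by Proposition \ref{prop:action}, $\alpha$ has translation number zero and hence a fixed point, while $\mu$ has none. This proves the claim.

A slope for which such an action exists is order-detected \cite{BGH,CL}. If two irreducible manifolds with incompressible torus boundary are glued so that an order-detected slope of one is identified with an order-detected slope of the other, then the union has left-orderable fundamental group \cite{BC2}. Hence $\pi_1(Y)$ is left-orderable.
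\end{proof}

\end{document}
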